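\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks, linkcolor=blue, anchorcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\dim{\operatorname{dim}}
\def\diam{\operatorname{diam}}
\def\sing{\operatorname{sing}}
\def\res{\operatorname{res}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\CC{\widehat{\mathbb C}}
\def\D{\mathbb{D}}
\def\Dbar{\overline{\mathbb D}}
\def\S{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Julia sets of prescribed dimension in the Speiser class: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergweiler and Cui proved that every $d\in(0,2]$ is the Hausdorff dimension of
the Julia set of a transcendental meromorphic function with exactly three
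singular values. We give a short proof which uses explicit functions, Koebe's
distortion theorem and Harnack's inequality.
\end{abstract}

\section{Introduction and main results}\label{intro}
Let $f\colon\C\to\CC:=\C\cup\{\infty\}$ be a transcendental meromorphic function.
Its Fatou set is the largest open set on which all iterates $f^n$ are defined
and form a normal family. The complement of this set in $\CC$ is the Julia set
$J(f)$; see~\cite{Bergweiler1993} for the basic theory. We write $\dim$ for
Hausdorff dimension.

The critical and asymptotic values of $f$ in $\CC$ are called its singular
values, and they form the set $\sing(f^{-1})$. If this set is finite, then $f$
is said to belong to the Speiser class $\S$, and if it has exactly $q$ elements
we write $f\in\S_q$. A function in $\S$ is a covering map over
$\CC\setminus\sing(f^{-1})$.

Without a restriction on the singular values, the possible dimensions of Julia
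sets have been known for some time. For transcendental entire functions they
fill the interval $[1,2]$, by results of Baker~\cite{Baker1975},
McMullen~\cite{McMullen1987}, Stallard~\cite{Stallard2000a} and
Bishop~\cite{Bishop2018}. When poles are allowed, the dimension is still
positive, but every value in $(0,1)$ occurs as well; both facts are due to
Stallard~\cite{Stallard1994,Stallard2000}. In the Speiser class, Albrecht and
Bishop~\cite{Albrecht2020} found entire functions for which the dimension is
arbitrarily close to~$1$, and Bergweiler and Cui~\cite{BC1} proved the
following result.

\begin{theorem}\label{theorem1}
For every $d\in(0,2]$ the class $\S_3$ contains a function whose Julia set has
Hausdorff dimension~$d$.
\end{theorem}

They later showed that the dimension of the escaping set can be prescribed at
the same time~\cite[Theorem~1.4]{BC2}. We do not consider escaping sets here.
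Our purpose is to give a simpler proof of Theorem~\ref{theorem1}.

The proof in~\cite{BC1} starts from a power of an elliptic function, whose poles
of high multiplicity force the dimension to be close to~$2$. This function is
approximated by one of order zero, and a rescaling parameter then takes the
dimension down towards~$0$. To show that the dimension is continuous in this
parameter, the authors prove that the Fatou set is connected, deform the
function quasiconformally, and identify the result by a rigidity lemma
for~$\S_3$. For $d=2$ they use the absence of wandering domains and Baker
domains.

From~\cite{BC1} we keep the appeal to the intermediate value theorem and the use
of a function $g$ such that $g\circ\sin$ is elliptic. Such functions go back to
Teichm\"uller~\cite{Teichmueller1944}; see also~\cite{Bank1976,Eremenko2004,Langley2002}.
The simplification comes from making all three singular values finite, so that
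the poles are simple, and considering
\[
z\mapsto\lambda\, g(z^p).
\]
For every $p\in\N$ the inverse branches then form an iterated function system on
one fixed disk, and the contraction ratios can be read off from the residues.
These ratios decay geometrically, so the dimension tends to $0$ with~$\lambda$.
About $p^2$ of them are comparable to $\lambda/p$, so for fixed $\lambda$ the
dimension tends to $2$ as $p\to\infty$. Continuity in $\lambda$ follows from
Harnack's inequality, and a similar count of poles settles the case $d=2$.
No quasiconformal mappings, Nevanlinna theory or results on Fatou components
are needed.

Section~\ref{prelim} contains the continuity statement and the two dimension
estimates. The techniques there are known, and we indicate their origin, but
we prove what we use. The functions are constructed in Section~\ref{prooftheorem}.

\section{Preliminary results}\label{prelim}
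Let $\D$ be the open unit disk and $\Delta:=\CC\setminus\Dbar$. From iteration
theory we need only the following consequence of Montel's
theorem~\cite[Section~2]{Bergweiler1993}: if a transcendental meromorphic
function $f$ has at least two poles, then
\begin{equation}\label{prepoles}
J(f)=\overline{\bigcup_{n\geq0}f^{-n}(\infty)}.
\end{equation}
In particular, $f$ maps $J(f)\setminus\{\infty\}$ into $J(f)$.
We also use the familiar effect of H\"older maps on dimension.

\begin{lemma}\label{holder}
Let $A\subset\C$ be bounded and let $C,s>0$. If $\varphi\colon A\to\C$ satisfies
$|\varphi(u)-\varphi(v)|\leq C|u-v|^s$ for all $u,v\in A$, then
$\dim\overline{A}\geq s\dim\overline{\varphi(A)}$.
\end{lemma}
\begin{proof}
The map $\varphi$ extends to the compact set $\overline{A}$, with the same
inequality and with image $\overline{\varphi(A)}$. It takes a set of diameter
$\delta$ to one of diameter at most $C\delta^s$. Now apply the definition of
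Hausdorff dimension.
\end{proof}

Call a function $f\in\S$ with infinitely many poles \emph{admissible} if
\[
\sing(f^{-1})\subset\Dbar\quad\text{and}\quad f(\Dbar)\subset\Dbar .
\]
For the rest of this section $f$ is admissible. Then $f$ is a covering map over
the simply connected domain $\Delta$. Hence all poles are simple, and for each
pole $b$ there is a branch $\phi_b$ of $f^{-1}$ on $\Delta$ with
$\phi_b(\infty)=b$. The domains $\phi_b(\Delta)$ are the components of
$f^{-1}(\Delta)$, and they lie in $\Delta\setminus\{\infty\}$ because
$f(\Dbar)\subset\Dbar$. Thus the maps
\[
T_b\colon\D\to\D\setminus\{0\},\quad T_b(u):=\frac{1}{\phi_b(1/u)},
\]
are univalent and have pairwise disjoint images. Since
$\phi_b(1/u)=b+\res(f,b)u+O(u^2)$ as $u\to0$, we have
\begin{equation}\label{rb}
r_b:=|T_b'(0)|=\frac{|\res(f,b)|}{|b|^2}.
\end{equation}
Cauchy's estimate gives $r_b\leq1$.

Let $0<|\lambda|<1$ and put $S_b(u):=T_b(\lambda u)$. For $u\in\Dbar$ and
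$z\in\C$ we have
\begin{equation}\label{branches}
\lambda f(z)=\frac1u
\quad\Longleftrightarrow\quad
\frac1z=S_b(u)\ \text{for some pole}\ b .
\end{equation}
For a finite word $\omega=(b_1,\dots,b_n)$ of poles let
\[
S_\omega:=S_{b_1}\circ\dots\circ S_{b_n}
\quad\text{and}\quad
u_\omega(\lambda):=S_\omega(0).
\]
We allow the empty word, for which $S_\omega$ is the identity.
By~\eqref{prepoles} and~\eqref{branches}, the inversion $z\mapsto1/z$ maps
$J(\lambda f)$ onto the closure $K_\lambda\subset\Dbar$ of the set of all
$u_\omega(\lambda)$. Therefore
\[
\dim J(\lambda f)=\dim K_\lambda .
\]

Note that
\begin{equation}\label{disjoint}
\text{the compact sets}\ \{0\}\ \text{and}\ S_b(\Dbar),\ \text{with}\ b\
\text{a pole, are pairwise disjoint.}
\end{equation}
It follows that $u_\omega(\lambda)\neq u_{\omega'}(\lambda)$ for
$\omega\neq\omega'$. Indeed, the $S_b$ are injective, so we may delete the
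longest common initial segment of the two words, and the two resulting points
lie in different sets from~\eqref{disjoint}.

The points $u_\omega(\lambda)$ thus form a holomorphic motion in the sense of
Ma\~n\'e, Sad and Sullivan~\cite{MSS1983}, and the next proof is the usual
H\"older estimate for such motions. For more on the variation of dimension in
holomorphic families see Ransford~\cite{Ransford1993}, Baribeau and
Roy~\cite{Baribeau2006}, and Roy and Urba\'nski~\cite{Roy2005}.

\begin{lemma}\label{continuity}
The function $\lambda\mapsto\dim J(\lambda f)$ is continuous in
$\D\setminus\{0\}$.
\end{lemma}
\begin{proof}
The functions $u_\omega\colon\D\setminus\{0\}\to\D$ are holomorphic. So if
$\omega\neq\omega'$, then
\[
h:=\log\frac{2}{|u_\omega-u_{\omega'}|}
\]
is positive and harmonic in $\D\setminus\{0\}$. Fix $\lambda$ and $s\in(0,1)$.
By Harnack's inequality there is a neighborhood $U$ of $\lambda$, independent of
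$\omega$ and $\omega'$, such that $h(\mu)\geq s\,h(\lambda)$ and
$h(\lambda)\geq s\,h(\mu)$ for $\mu\in U$. Hence
\[
|u_\omega(\mu)-u_{\omega'}(\mu)|\leq 2\,|u_\omega(\lambda)-u_{\omega'}(\lambda)|^s ,
\]
and the same holds with $\lambda$ and $\mu$ interchanged. Lemma~\ref{holder},
applied to the map $u_\omega(\lambda)\mapsto u_\omega(\mu)$ and to its inverse,
gives $s\dim K_\lambda\leq\dim K_\mu\leq s^{-1}\dim K_\lambda$ for $\mu\in U$.
Since $s$ can be taken arbitrarily close to~$1$, the lemma follows.
\end{proof}

Iterated function systems were used to estimate the dimension of Julia sets of
meromorphic functions by Bara\'nski~\cite{Baranski1995} and by Kotus and
Urba\'nski~\cite{Kotus2003}, among others. Part~(a) of the next lemma is a simple
case of the covering argument of Bergweiler and Kotus~\cite{Bergweiler2012},
which is also used in~\cite{BC1}. Part~(b) is a form
of~\cite[Proposition~9.7]{Falconer1990}.

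\begin{lemma}\label{estimates}
Let $\lambda_0:=1/52$.
\begin{itemize}
\item[{\rm(a)}] If $\sum_b r_b^t<\infty$ for every $t>0$, then
$\dim J(\lambda f)\to0$ as $\lambda\to0$.
\item[{\rm(b)}] If $N\geq2$ poles $b$ satisfy $r_b\geq r>0$, then
\[
\dim J(\lambda_0f)\geq\frac{\log N}{\log(104/r)} .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Koebe's distortion theorem says that
$|T_b'(u)/T_b'(0)|\leq(1+|u|)/(1-|u|)^3$, which is at most $12$ for
$|u|\leq1/2$. By Schwarz's lemma, $|T_b'(u)/T_b'(0)-1|\leq26|u|$ for
$|u|\leq 1/2$. So for $0<|\lambda|\leq\lambda_0$ we have
$|S_b'(u)/S_b'(0)-1|\leq1/2$ in $\Dbar$, and integration along a segment yields
\begin{equation}\label{bilip}
\tfrac12|\lambda|r_b|u-v|\leq|S_b(u)-S_b(v)|\leq2|\lambda|r_b|u-v|
\quad\text{for}\ u,v\in\Dbar .
\end{equation}

(a) Since $\lambda f$ maps $J(\lambda f)\setminus\{\infty\}$ into
$J(\lambda f)$, we see from~\eqref{branches} that
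$K_\lambda\subset\{0\}\cup\bigcup_bS_b(K_\lambda)$. By induction, for each $n$
the sets $S_\omega(\Dbar)$ with $\omega$ of length $n$ cover $K_\lambda$, apart
from the countable set of all points $u_{\omega'}(\lambda)$. Let $t>0$. If
$|\lambda|$ is small enough, then~\eqref{bilip} shows that
\[
\sum_{\omega\ \text{of length}\ n}\left(\diam S_\omega(\Dbar)\right)^t
\leq2^t\left((2|\lambda|)^t\sum_br_b^t\right)^{\!n}\to0
\quad\text{as}\ n\to\infty .
\]
Hence $\dim K_\lambda\leq t$.

(b) Let $\lambda=\lambda_0$ and $c:=r/104<1$. Define $s>0$ by $c^s=1/N$. Label
the given poles $0,\dots,N-1$ and consider only words $\omega=(j_1,\dots,j_n)$
in these letters. The numbers $x_\omega:=\sum_{k=1}^nj_kN^{-k}$ form a dense
subset of $[0,1]$. Let $\delta>0$ be the least distance between two of the sets
$\{0\},S_0(\Dbar),\dots,S_{N-1}(\Dbar)$. If $\omega\neq\omega'$ and their longest
common initial segment has length $m$, then
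$|u_\omega(\lambda_0)-u_{\omega'}(\lambda_0)|\geq\delta c^m$
by~\eqref{disjoint} and~\eqref{bilip}. Thus
\[
|x_\omega-x_{\omega'}|\leq N^{-m}=c^{ms}
\leq\delta^{-s}|u_\omega(\lambda_0)-u_{\omega'}(\lambda_0)|^s .
\]
Lemma~\ref{holder}, applied to the map $u_\omega(\lambda_0)\mapsto x_\omega$,
gives $\dim K_{\lambda_0}\geq s$, as claimed.
\end{proof}

\section{Proof of Theorem~\ref{theorem1}}\label{prooftheorem}
Let $\wp$ be the Weierstrass function of the lattice $\pi\Z+i\pi\Z$. Then
$\wp(i\zeta)=-\wp(\zeta)$, and the critical values of $\wp$ are $0$, $\pm e_1$
and $\infty$, where $e_1=\wp(\pi/2)\neq0$. So $\wp^2$ has the critical values
$0$, $e_1^2$ and $\infty$. It has degree four on the torus and takes the same
value $w_0$ at the four incongruent points $(\pm1\pm i)\pi/4$. These are
therefore all the $w_0$-points modulo the lattice, and they are simple. With a
constant $\varepsilon>0$ to be chosen below, put
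\[
E:=\frac{\varepsilon}{\wp^2-w_0}.
\]
The set $V$ of critical values of $E$ consists of three finite points, one of
which is $E(0)=0$. The poles of $E$ are simple and form the set
\[
P:=\{x+iy\colon x\ \text{and}\ y\ \text{are odd multiples of}\ \pi/4\}.
\]
By periodicity and since $E(i\zeta)=E(\zeta)$, all residues of $E$ have the same
modulus $\kappa>0$.

Because $E$ is even and has period $\pi$, it is invariant under
$\zeta\mapsto\zeta+2\pi$ and $\zeta\mapsto\pi-\zeta$. Hence
\[
g(\sin\zeta)=E(\zeta)
\]
defines a continuous function $g\colon\C\to\CC$ with $g(0)=0$. It is meromorphic
in $\C\setminus\{\pm1\}$ and thus in $\C$. The poles of $g$ are the points
$a=\sin\zeta$ with $\zeta=x+iy\in P$, and we obtain each of them exactly once by
taking $x=\pm\pi/4$. For such $\zeta$ we have
\[
|\sin\zeta|^2=|\cos\zeta|^2=\tfrac12+\sinh^2y=\tfrac12\cosh2y ,
\]
and so
\begin{equation}\label{resg}
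|\res(g,a)|=|\res(E,\zeta)\cos\zeta|=\kappa|a| .
\end{equation}
Moreover, $g$ has four poles on each of the circles
\[
|z|=\rho_n:=\left(\tfrac12\cosh\frac{(2n-1)\pi}{2}\right)^{1/2},\quad n\in\N=\{1,2,\dots\},
\]
and no others. From $\frac12e^\tau\leq\cosh \tau\leq e^\tau$ for $\tau\geq0$ we obtain
\begin{equation}\label{rho}
e^{n-1}<\rho_n<e^{2n}.
\end{equation}
In particular, $g$ has no pole in $\Dbar$. Neither has $E$, since
$\pi\sqrt2/4>1$. We can therefore fix $\varepsilon$ so small that $V$,
$g(\Dbar)$ and $E(\Dbar)$ are contained in $\Dbar$. Now let
\[
f_p(z):=g(z^p)\quad\text{for}\ p\in\N
\qquad\text{and}\qquad
f_\infty(z):=E(e^{z-1}).
\]
Each of these functions has infinitely many poles and maps $\Dbar$ into itself.

We claim that each has exactly $V$ as its set of singular values. If $\sin\zeta$
is a critical point of $g$, then $\zeta$ is a critical point of $E$. Since also
$g(0)=0\in V$, all critical values of $f_p$ lie in $V$, and so do those of
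$f_\infty$. Conversely, by periodicity each $v\in V$ is taken by $E$ at a
non-real critical point $\zeta$. As $\zeta\neq 0$ and $\cos\zeta\neq0$, we see
that $v$ is a critical value of $f_\infty$, of $g$ and of~$f_p$.

To find the asymptotic values, suppose that $E(\gamma(t))\to w\in\CC$ as
$t\to\infty$ for some curve $\gamma\colon[0,\infty)\to\C$. By periodicity, the
distance from $\gamma(t)$ to $E^{-1}(w)$ tends to~$0$, and the points of
$E^{-1}(w)$ are uniformly separated. Hence $\gamma(t)$ converges to a point
of~$\C$. Now let $z(t)$ be a curve tending to~$\infty$. Since the sine function
is a covering map over $\C\setminus\{\pm1\}$, there is a curve $\gamma$ with
$\sin\gamma(t)=z(t)^p$ for large~$t$. This curve cannot converge in $\C$, so
$f_p(z(t))=E(\gamma(t))$ has no limit. If $f_\infty(z(t))$ has a limit, then
$e^{z(t)-1}$ converges in $\C$. It can only converge to $0$, as otherwise $z(t)$
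would converge too, and thus $f_\infty(z(t))\to E(0)\in V$.

This proves the claim. It follows that $f_p$ and $f_\infty$ are admissible, and
that $\lambda f_p$ and $\lambda f_\infty$ belong to $\S_3$ for all $\lambda\neq0$.

Suppose first that $0<d<2$. The function $f_p$ has $4p$ poles on each circle
$|z|=\rho_n^{1/p}$ and no others. For such a pole $b$ we deduce from~\eqref{rb}
and~\eqref{resg} that
\[
r_b=\frac{1}{|b|^2}\cdot\frac{\kappa|b|^p}{p|b|^{p-1}}=\frac{\kappa}{p|b|}.
\]
By~\eqref{rho}, the $4p^2$ poles with $n\leq p$ satisfy $r_b\geq\kappa/(e^2p)$.
Lemma~\ref{estimates}(b) gives
\[
\dim J(\lambda_0f_p)\geq\frac{\log(4p^2)}{\log(104e^2p/\kappa)}\to2
\quad\text{as}\ p\to\infty .
\]
Fix $p$ with $\dim J(\lambda_0f_p)>d$. Again by~\eqref{rho},
\[
\sum_br_b^t\leq4p\left(\frac{\kappa}{p}\right)^{t}\sum_{n=1}^\infty e^{-(n-1)t/p}<\infty
\quad\text{for all}\ t>0 .
\]
So $\dim J(\lambda f_p)\to0$ as $\lambda\to0$, by Lemma~\ref{estimates}(a).
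Lemma~\ref{continuity} and the intermediate value theorem now provide
$\lambda\in(0,\lambda_0)$ with $\dim J(\lambda f_p)=d$.

Finally, let $d=2$. For $m\geq2$ there are $m^2$ points $\zeta=x+iy\in P$ with
$0<x,y<m\pi/2$, and they satisfy $1<|\zeta|<3m$. With the principal branch of the
logarithm, the points $b=1+\log\zeta$ are distinct poles of $f_\infty$. We have
$|b|<3+\log3m$ and $|\res(f_\infty,b)|=\kappa/|\zeta|$, so that
\[
r_b\geq\frac{\kappa}{3m(3+\log3m)^2}.
\]
Lemma~\ref{estimates}(b) yields
\[
\dim J(\lambda_0f_\infty)\geq\frac{2\log m}{\log m+2\log(3+\log3m)+\log(312/\kappa)} .
\]
Letting $m\to\infty$ we obtain $\dim J(\lambda_0f_\infty)=2$. \qed

\begin{remark}
For every $d\in(0,2]$ the function constructed has only simple poles and three
finite singular values. In~\cite{BC1} the poles are multiple, and the examples
for $d$ close to $2$ rely on their multiplicity being large.
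\end{remark}

\begin{remark}
Powers of elliptic functions, and elliptic functions of polynomials, were used by
Mayer~\cite{Mayer2009} to obtain Julia sets of dimension close to~$2$. The
function $f_\infty$ is reminiscent of the examples of Mayer and
Urba\'nski~\cite{Mayer2005}, who obtained dimension $2$ by composing an elliptic
function and the exponential function in the opposite order. The case $d=2$ of
Theorem~\ref{theorem1} also follows from McMullen's result~\cite{McMullen1987}
that the Julia set of the sine function has positive area.
\end{remark}

\end{document}
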